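# A short proof of the classification of simple translation-invariant valuations on polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusejko and Parapatits classified the simple translation-invariant valuations on convex polytopes, with no regularity assumption. We give a short, self-contained proof. Its main step is that, modulo sums over facets, stretching one coordinate by an integer $m$ multiplies every such valuation by $m$. Inclusion–exclusion for the cube then finishes the argument. The proof needs neither the homogeneous decomposition, nor the filtration by cylinders, nor the Jessen–Thorup–Sah lemma on real dilation factors. It also gives a self-contained proof of the Jessen–Thorup–Sah criterion for translative equidecomposability.

## 1. Introduction

A *polytope* is the convex hull of a finite, possibly empty, set. Fix an abelian group $G$; the main case is $G=\mathbb R$. A map $\phi$ from the polytopes of a Euclidean space $E$ to $G$ is a *valuation* if
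$$\phi(P\cup Q)+\phi(P\cap Q)=\phi(P)+\phi(Q)$$
whenever $P\cup Q$ is convex. It is *simple* if $\phi(P)=0$ whenever $\dim P<\dim E$. Let $\mathcal S(E)$ be the group of simple translation-invariant valuations. We write $V_k$ for $k$-dimensional volume.

A *frame* in $\mathbb R^n$ is a tuple $U=(u_1,\dots,u_r)$ of orthonormal vectors, with $0\le r\le n-1$. Let $P_u$ be the face of $P$ on which $\langle\cdot,u\rangle$ is maximal. Put $P_{()}=P$ and $P_{(u_1,\dots,u_r)}=(P_{(u_1,\dots,u_{r-1})})_{u_r}$. The frame is *$P$-tight* if $\dim P_{(u_1,\dots,u_j)}=n-j$ for $0\le j\le r$. Let $\mathcal U_P^r$ be the finite set of $P$-tight frames of length $r$. A family of maps $(f_U)$ indexed by all frames is *odd* if changing the sign of one entry of $U$ changes the sign of $f_U$.

**Theorem.** *Let $n\ge1$. A map $\phi$ from the polytopes of $\mathbb R^n$ to $G$ belongs to $\mathcal S(\mathbb R^n)$ if and only if there is an odd family of additive maps $f_U\colon\mathbb R\to G$ such that, for all $P$,*
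$$\phi(P)=\sum_{k=1}^n\ \sum_{U\in\mathcal U_P^{n-k}}f_U\bigl(V_k(P_U)\bigr).\tag{1}$$

### Previous work

For $G=\mathbb R$ this is the main theorem of Kusejko and Parapatits [KP, Theorem 4.2]. Hadwiger [H1] had proved the weakly continuous case.

As explained in [KP], the theorem is essentially equivalent to the completeness of Hadwiger's invariants for translative equidecomposability. That result is due to Hadwiger and Glur [HG] for $n=2$, to Hadwiger [H3] for $n=3$, and to Jessen and Thorup [JT] and Sah [S] in general. For algebraic and homological treatments and extensions, see McMullen [Mc], Morelli [Mo] and Dupont [D]. Khovanskii, Kiritchenko and Timorin recently gave new treatments of lattice translations of rational polytopes [KKT1] and of the planar case [KKT2].

The simplest earlier proof in all dimensions that I know is that of [KP]. It uses the filtration $\mathcal Z_1\supseteq\dots\supseteq\mathcal Z_n$, where $\mathcal Z_k$ is generated by the direct Minkowski sums of $k$ polytopes of positive dimension. It quotes three results:

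1. Hadwiger's decomposition of a valuation into rationally homogeneous parts.
2. Hadwiger's lemma that, for $P\in\mathcal Z_k$, the dilate $mP$ is equidecomposable modulo $\mathcal Z_{k+1}$ with $m^k$ copies of $P$.
3. The Jessen–Thorup–Sah lemma that $\lambda P+\mu Q$ and $\mu P+\lambda Q$ are equidecomposable modulo $\mathcal Z_3$, for simplices $P,Q$ in complementary subspaces and real $\lambda,\mu>0$.

In each degree, the proof then applies the induction hypothesis twice. The first application corrects $\phi$ to a valuation that vanishes on vertical prisms. The second represents the corrected valuation by a sum over facets.

### What is new

The contribution of this note is the proof. There is no need to correct $\phi$. If $T$ stretches one coordinate by an integer $m$, then $\phi\circ T-m\phi$ *already* vanishes on the prisms in that direction, and so it is a sum over facets. Doing this in all $n$ directions shows that every $\phi$ is homogeneous of degree $n$, for integer dilations, modulo facet sums. An $n$-th finite difference then leaves only a function of the volume.

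This removes the filtration, results 1–3, the separation into degrees and the first use of the induction hypothesis. The remaining ingredients are classical and are proved in Section 2. Beyond basic facts about faces, we assume only that polytopes can be triangulated and that elementary shears generate $\mathrm{SL}_n(\mathbb R)$.

Section 3 contains the new step and completes the proof. Allowing an arbitrary group $G$ costs one extra line. It lets us deduce the equidecomposability criterion in Section 4 without Hadwiger's "formal main criterion", which [KP] also quotes.

## 2. Three elementary lemmas

Write $[P]$ for the indicator function of $P$. The first lemma is standard.

**Lemma 1.** *Suppose $\phi$ vanishes on all polytopes of dimension less than $n$ in $\mathbb R^n$. The following are equivalent.*

(a) *$\phi$ is a valuation.*

(b) *$\phi(P)=\phi(P^+)+\phi(P^-)$ whenever a hyperplane cuts $P$ into two $n$-dimensional pieces $P^\pm$.*

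(c) *If $a_i\in\mathbb Z$ and $\sum_i a_i[P_i]=0$ almost everywhere, then $\sum_i a_i\phi(P_i)=0$.*

*Proof.* The implications (c)⇒(a)⇒(b) are immediate. Assume (b), and discard the lower-dimensional $P_i$. The facet hyperplanes of the remaining $P_i$ divide $\mathbb R^n$ into closed $n$-dimensional cells $K$. Cutting along these hyperplanes one at a time gives $\phi(P_i)=\sum_{K\subseteq P_i}\phi(K)$. The total coefficient of $\phi(K)$ in $\sum_i a_i\phi(P_i)$ is therefore the value of $\sum_i a_i[P_i]$ on the interior of $K$, which is zero. ∎

Let $n\ge2$. Let $N(P)$ be the set of outer unit facet normals of $P$, with $N(P)=\varnothing$ if $\dim P<n$. A *facet sum* is a map
$$P\longmapsto\sum_{u\in N(P)}\psi_u(P_u),$$
where $\psi_u\in\mathcal S(u^\perp)$ and $\psi_{-u}=-\psi_u$ for every unit vector $u$. Here a polytope parallel to $u^\perp$ is translated into $u^\perp$ before $\psi_u$ is applied. Facet sums form a group under addition.

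For a unit vector $e$, an *$e$-prism* is a polytope $Q+[0,te]$ with $Q\subset e^\perp$ and $t>0$. Part (ii) of the next lemma is Hadwiger's argument [H1], which is also used in [KP].

**Lemma 2.** (i) *Every facet sum belongs to $\mathcal S(\mathbb R^n)$.*

(ii) *If $\psi\in\mathcal S(\mathbb R^n)$ vanishes on all $e$-prisms for some $e$, then $\psi$ is a facet sum.*

*Proof.* (i) Simplicity and translation invariance are clear, so we check Lemma 1(b). When a hyperplane cuts $P$, each facet $P_u$ either passes whole to one of $P^\pm$ or is cut into a facet of each. In both cases its total contribution is unchanged, because $\psi_u\in\mathcal S(u^\perp)$. The only other facet of $P^\pm$ is $P^+\cap P^-$. It has opposite outer normals in $P^+$ and $P^-$, so its two contributions cancel.

(ii) Regard $e$ as pointing up, and let $\pi$ be the orthogonal projection onto $e^\perp$. For a polytope $F$ lying above $e^\perp$, the *column* under $F$ is the polytope
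$$\operatorname{col}F=\operatorname{conv}(F\cup\pi F).$$
It is the union of the vertical segments joining $F$ to $e^\perp$. Put $\psi_u=0$ if $\langle u,e\rangle=0$. Otherwise, for $F\subset u^\perp$, put
$$\psi_u(F)=\operatorname{sgn}\langle u,e\rangle\cdot\psi\bigl(\operatorname{col}(F+v)\bigr),$$
where $v$ is any vector such that $F+v$ lies above $e^\perp$.

This does not depend on $v$. A horizontal change of $v$ translates the column. Raising $v$ translates the column and adds an $e$-prism underneath it. Hence $\psi_u$ is well defined and translation-invariant.

If $\dim F\le n-2$, the column has dimension at most $n-1$, so $\psi_u(F)=0$. A cut of $F$ by a hyperplane of $u^\perp$ induces a cut of the column by a vertical hyperplane, whose pieces are the columns under the pieces of $F+v$. Thus $\psi_u\in\mathcal S(u^\perp)$ by Lemma 1. Clearly $\psi_{-u}=-\psi_u$.

Now let $P$ be $n$-dimensional, and translate it to lie above $e^\perp$. Almost every vertical line meeting $P$ enters through exactly one lower facet and leaves through exactly one upper facet. Hence
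$$[P]=\sum_{u\in N(P)}\operatorname{sgn}\langle u,e\rangle\,[\operatorname{col}P_u]\qquad\text{almost everywhere.}$$
Lemma 1(c) gives $\psi(P)=\sum_{u\in N(P)}\psi_u(P_u)$. ∎

If $\phi\in\mathcal S(\mathbb R^n)$ and $A$ is an invertible linear map, then $\phi\circ A\colon P\mapsto\phi(AP)$ also belongs to $\mathcal S(\mathbb R^n)$. The last lemma combines two classical dissections: the shearing of a parallelepiped, and the inclusion–exclusion used to compute volumes of slices of a cube. Put
$$c_m=(-1)^{n-m}\binom nm .$$

**Lemma 3.** *For every $\phi\in\mathcal S(\mathbb R^n)$ there is an additive map $f\colon\mathbb R\to G$ such that, for all $P$,*
$$\sum_{m=1}^n c_m\,\phi(mP)=n!\,f\bigl(V_n(P)\bigr).\tag{2}$$

*Proof.* The function $f(t)=\phi([0,t]\times[0,1]^{n-1})$ is additive for $t\ge0$. Setting $f(-t)=-f(t)$ extends it additively to $\mathbb R$. Let $C=[0,1]^n$. We first show that
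$$\phi(AC)=f(\det A)\qquad\text{whenever }\det A>0.\tag{3}$$

Let $L$ be an elementary shear, $Lx=x+tx_je_i$ with $i\ne j$. If $t>0$, consider the wedge
$$W=\{x:\ 0\le x_i\le tx_j,\ \ 0\le x_l\le1\text{ for }l\ne i\}.$$
Then $W\cup LC=C\cup(W+e_i)$, and on each side the two pieces have disjoint interiors. Applying $\phi\circ A$ gives $\phi(ALC)=\phi(AC)$. The same equality for $t<0$ follows by using $AL$ and $L^{-1}$ in place of $A$ and $L$. Since $A$ equals $\operatorname{diag}(\det A,1,\dots,1)$ times a product of elementary shears, (3) follows.

Both sides of (2) belong to $\mathcal S(\mathbb R^n)$. By triangulation it suffices to prove (2) for $P=A\Delta$, where $\det A>0$ and
$$\Delta=\{x:\ x_1,\dots,x_n\ge0,\ x_1+\dots+x_n\le1\}.$$
Removing the half-spaces $\{x_i\ge1\}$ from $n\Delta$ leaves $[0,1)^n$. For $I\subseteq\{1,\dots,n\}$, the part of $n\Delta$ where $x_i\ge1$ for all $i\in I$ is $e_I+(n-|I|)\Delta$, with $e_I=\sum_{i\in I}e_i$. By inclusion–exclusion,
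$$[C]=\sum_I(-1)^{|I|}\bigl[e_I+(n-|I|)\Delta\bigr]\qquad\text{almost everywhere.}$$
Apply $\phi\circ A$. The term with $|I|=n$ is a point and contributes zero, so
$$\sum_{m=1}^n c_m\,\phi(mA\Delta)=\phi(AC)=f(\det A)=n!\,f\bigl(V_n(A\Delta)\bigr).\qquad∎$$

## 3. Proof of the theorem

**Proposition.** *Let $n\ge2$. Every $\phi\in\mathcal S(\mathbb R^n)$ is the sum of an additive function of $V_n$ and a facet sum.*

*Proof.* Write $\phi\equiv\psi$ if $\phi-\psi$ is a facet sum. For an integer $m\ge1$, let $T_{i,m}$ be the linear map that multiplies the $i$-th coordinate by $m$. It turns an $e_i$-prism into a stack of $m$ translates of that prism. Hence $\phi\circ T_{i,m}-m\phi$ vanishes on $e_i$-prisms, and Lemma 2(ii) gives
$$\phi\circ T_{i,m}\equiv m\phi\qquad\text{for every }\phi\in\mathcal S(\mathbb R^n).\tag{4}$$

Dilation by $m$ is the product $T_{1,m}\cdots T_{n,m}$. Applying (4) to $\phi\circ T_{1,m}\cdots T_{i-1,m}$ for $i=n,\dots,1$ yields
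$$\phi(m\,\cdot)\equiv m^n\phi .$$
The $n$-th finite difference of $x^n$ is $\sum_{m=1}^n c_m m^n=n!$. Therefore, by Lemma 3,
$$n!\,\phi=\sum_{m=1}^n c_m m^n\phi\ \equiv\ \sum_{m=1}^n c_m\,\phi(m\,\cdot)=n!\,f\circ V_n.\tag{5}$$
For $G=\mathbb R$, divide by $n!$.

For general $G$, put $\phi'=\phi\circ T_{1,n!}^{-1}$. Then $\phi\equiv n!\,\phi'$ by (4), and we apply (5) to $\phi'$. ∎

**Proof of the Theorem.** We use induction on $n$. For $n=1$ the only frame is empty. The assertion is then that the elements of $\mathcal S(\mathbb R)$ are the additive functions of length, which is clear.

Let $n\ge2$. A frame $(u,U')$ is $P$-tight exactly when $u\in N(P)$ and $U'$ is a $P_u$-tight frame in $u^\perp$. So the right side of (1) equals
$$f_{()}\bigl(V_n(P)\bigr)+\sum_{u\in N(P)}\Phi_u(P_u),\tag{6}$$
where $\Phi_u$ is the right side of (1) in the space $u^\perp$, formed from the family $(f_{(u,U')})_{U'}$.

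Suppose $(f_U)$ is an odd family of additive maps. Then $\Phi_u\in\mathcal S(u^\perp)$ by induction, and $\Phi_{-u}=-\Phi_u$. By Lemma 2(i), expression (6) defines an element of $\mathcal S(\mathbb R^n)$.

Conversely, let $\phi\in\mathcal S(\mathbb R^n)$. By the Proposition,
$$\phi(P)=f_{()}\bigl(V_n(P)\bigr)+\sum_{u\in N(P)}\psi_u(P_u),$$
with $f_{()}$ additive, $\psi_u\in\mathcal S(u^\perp)$ and $\psi_{-u}=-\psi_u$. Choose one vector $u$ from each pair of opposite unit vectors. By induction, $\psi_u$ is represented by an odd family of additive maps, which we call $(f_{(u,U')})_{U'}$. Put $f_{(-u,U')}=-f_{(u,U')}$. The resulting family $(f_U)$ is odd, and $\Phi_u=\psi_u$ for all $u$. Hence (6) equals $\phi(P)$. ∎

## 4. Application: translative equidecomposability

A *polyhedron* is a finite union of $n$-dimensional polytopes in $\mathbb R^n$. Write $X\sim Y$ if $X$ and $Y$ can be dissected into polytopes that match in pairs by translations. The symbol $\sqcup$ denotes a union with disjoint interiors, and we ignore boundaries in set differences. By Lemma 1(c), a simple valuation extends to polyhedra by summing over any dissection.

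Let $U$ be a frame of length $n-k$. For $\eta\in\{\pm1\}^{n-k}$, let $\eta U$ be the frame with entries $\eta_ju_j$, and put $\operatorname{sgn}\eta=\prod_j\eta_j$. The *Hadwiger functional* is
$$H_U(P)=\sum_{\eta\,:\ \eta U\in\mathcal U_P^{n-k}}\operatorname{sgn}\eta\cdot V_k(P_{\eta U}).$$
By the Theorem it is a real-valued simple translation-invariant valuation.

In [KP] the sum runs over all $\eta$, which gives the same value. Indeed, if a non-tight frame contributes a nonzero term, then one of its entries leaves the current face unchanged. Reversing the first such entry pairs that term with its negative.

**Corollary** (Jessen–Thorup, Sah). *Two polyhedra satisfy $X\sim Y$ if and only if $H_U(X)=H_U(Y)$ for every frame $U$.*

*Proof.* Necessity is clear. For sufficiency, note that the $\sim$-classes of polyhedra form a commutative monoid under disjoint union of translates. Let $G$ be its group of formal differences. Let $\phi(P)\in G$ be the class of $P$, with $\phi(P)=0$ if $\dim P<n$. By Lemma 1, $\phi\in\mathcal S(\mathbb R^n)$.

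In (1), collect the frames that differ only by signs. This gives
$$\phi=\sum_U f_U\circ H_U,$$
where $U$ runs over one frame from each sign class. Only finitely many terms are nonzero on any polyhedron. Hence $\phi(X)=\phi(Y)$. This means that $X\sqcup Z\sim Y\sqcup Z$ for some polyhedron $Z$.

It remains to cancel $Z$. This step is classical (Hadwiger [H2], Zylev [Z]), and we recall the argument. We may assume $V_n(X)>0$. By cutting $Z$ into small pieces and cancelling them one at a time, we may also assume $2V_n(Z)<V_n(X)$. The equidecomposition gives
$$R:=X\sqcup Z=Y'\sqcup Z',\qquad Y'\sim Y,\quad Z'\sim Z.$$
The set $R\setminus(Z\cup Z')$ has larger volume than $Z$. In a sufficiently fine cubical grid, the number of cubes it contains therefore exceeds the number of cubes meeting $Z$. So it contains a polyhedron $Z''\sim Z$. Exchanging $Z''$ with $Z$, and then with $Z'$, gives
$$X=R\setminus Z\ \sim\ R\setminus Z''\ \sim\ R\setminus Z'=Y'\sim Y.\qquad∎$$
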